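\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,enumitem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{A Convergence Result for Random Strings in Tubular Neighbourhoods and the Stochastic Heat Equation with Values in a Submanifold}
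\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian motion conditioned to stay in a thin tube around a closed submanifold $L$ is the equilibrium of a random string, that is, of the heat equation with space-time white noise, confined to the tube. We prove that the whole evolution of the string converges as the tube shrinks. The limit is the stochastic heat equation with values in $L$ and a geometric potential, defined by its Dirichlet form. The same holds if the wall is replaced by any steep potential with a non-degenerate minimum along $L$, provided that one explicit divergent counterterm is subtracted. In Euclidean space, this yields a singular geometric equation as a limit of classical reaction-diffusion systems with additive noise. Convergence holds for the semigroups, and in law for initial distributions of bounded relative entropy. We also show that the relaxation time of the string in the tube stays bounded.
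\end{abstract}

\section{Introduction}\label{intro}

\noindent Let $L$ be a closed submanifold of a Riemannian manifold $M$. As $\eps\to0$, the law of Brownian motion conditioned to remain within distance $\eps$ of $L$ tends to a measure equivalent to the Wiener measure of $L$. This was proved in \cite{SSWW} for Euclidean $M$, and in \cite{NW,Wit} in general. The conditional law is the equilibrium of a random string in the sense of Funaki \cite{Fun83}, confined to the tube. We ask whether the motion of this string converges as well, and what happens if a steep potential takes the place of the wall.\\

\noindent For a particle pushed towards $L$ by a strong drift, the limit was found in \cite{Kat,FN} by applying It\^o's formula to a projection onto $L$. For a string, the same computation produces infinite terms, and the expected limit is a singular equation. Strings with values in a manifold were constructed in \cite{Fun92} for spatially regular noise. For white noise, they were constructed locally in time by regularity structures in \cite{Hai,BGHZ}, and globally by a Dirichlet form in \cite{RWZZ}. The authors of \cite{RWZZ} point out that convergence of approximating forms to theirs requires a uniqueness property, which they leave open. The general stability theorem of \cite{ASZ} assumes log-concavity, which fails here. We know of no earlier result that obtains the white noise driven string in a curved manifold from a constraint.\\

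\noindent We first state the results, Theorem \ref{Main} for the semigroups and Theorem \ref{Strings} for the processes. In Section \ref{variational}, we deduce them by epi-convergence from two propositions. Proposition \ref{coupling} says that the equilibrium paths can be realized on one Wiener space so that they converge together with their Malliavin derivatives. It is proved in Section \ref{geometry}, where the projection method is applied in the parameter along the string. Proposition \ref{regular} says that weakly differentiable functions of the limit path lie in the domain of the limit form. It is proved in Section \ref{regularity}.\\

\noindent Throughout, $\Delta=\operatorname{div}\nabla$, and $\eps$ is sufficiently small. The constants $c,C>0$ do not depend on $\eps$, and $O(\eps^\infty)$ means $O(\eps^n)$ for every $n$.

\subsection{Semigroups on path space and their limit}\label{setup}

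\noindent a. Let $M$ be either $\R^m$ or a closed Riemannian manifold, embedded isometrically into $\R^m$. Let $L\subset M$ be a closed connected submanifold of dimension $l\geq1$ and codimension $k\geq1$. We write $\dd$ for the distance to $L$ in $M$, and $L(r):=\{\dd<r\}$. A point near $L$ is written $x=\exp_{\pi(x)}w(x)$, with $\pi(x)\in L$ and $w(x)\in N_{\pi(x)}L\subset\R^m$. As in \cite{NW}, $\rho$ is the density of the Riemannian volume with respect to the volume of the Sasaki metric on $NL$. The orthogonal projections of $\R^m$ onto $T_xM$ and $T_xL$ are denoted by $\Pi(x)$ and $P(x)$. We fix $o\in L$. Let $\Omega$ be the space of continuous paths $\om:[0,1]\to M$ with $\om_0=o$, and let $\W_M,\W_L$ be the Wiener measures of $M$ and $L$ on it.\\

\noindent b. We consider two kinds of constraint.
\begin{itemize}
\item[(H)] {\em The hard wall.} Here $V_\eps:=-\lambda_0/(2\eps^2)$ on $L(\eps)$, where $\lambda_0$ is the lowest Dirichlet eigenvalue of the unit ball in $\R^k$. Outside the tube $V_\eps:=\infty$, and $\exp(-\int V_\eps)$ is read as zero for every path that leaves $L(\eps)$.
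\item[(S)] {\em The soft wall.} Let $V\in C^\infty(M)$ be any function with $V|_L=0$ and $V\geq c\min\{\dd,1\}^2$. Its Hessian on $NL$ equals $\Lambda^2$ for a positive definite endomorphism $\Lambda$ of $NL$. We choose a bounded $\lambda\in C^\infty(M)$ with $\lambda|_L=\tr\Lambda$ and put
$$
V_\eps:=\frac{V}{\eps^4}-\frac{\lambda}{2\eps^2}.
$$
\end{itemize}
In both cases, the equilibrium is the probability measure
\begin{equation}\label{mueps}
\mu_\eps(d\om):=Z_\eps^{-1}\exp\Big(-\int_0^1V_\eps(\om_s)\,ds\Big)\W_M(d\om).
\end{equation}
In case (H), this is conditional Brownian motion. Only a neighbourhood of $L$ matters there, so the assumption on $M$ is no restriction.\\

\noindent c. The limit is described by a smooth function $a$ near $L$. In case (H), let $a:=-\frac12\log\rho$. In case (S), let $S=\frac12\langle w,\Lambda w\rangle+O(\dd^3)$ and $a$ be smooth solutions of
\begin{equation}\label{wkb}
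\begin{gathered}
|\nabla S|^2=2V+O(\dd^5),\\
2\langle\nabla S,\nabla a\rangle=\lambda-\Delta S+O(\dd^3),\qquad a|_L=\tfrac14\log\det\Lambda .
\end{gathered}
\end{equation}
They are found by linear algebra on Taylor coefficients, see Lemma \ref{taylor}. We put $U:=-\Delta a-|\nabla a|^2$ and define the probability measure
\begin{equation}\label{mu0}
\mu_0:=\varrho\,\W_L,\qquad \varrho(\om):=Z_0^{-1}\exp\Big(-\frac12\int_0^1U(\om_s)\,ds-a(\om_1)\Big).
\end{equation}

\noindent d. Let $\HH:=L^2([0,1],\R^m)\supset\Omega$, with norm $\|\cdot\|$. Let $\CC$ be the space of bounded Fr\'echet differentiable functions $F$ on $\HH$ with bounded continuous gradient $F'$. We set $\nabla^MF(\om):=\Pi(\om)F'(\om)$ and $\nabla^LF(\om):=P(\om)F'(\om)$, where the projections act pointwise in $s$. The forms
$$
q_\eps(F):=\int\|\nabla^MF\|^2d\mu_\eps,\qquad q_0(F):=\int\|\nabla^LF\|^2d\mu_0,\qquad F\in\CC,
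$$
are closable (Lemma \ref{closable}). We keep the notation for their closures, and write $H_\eps$, $\eps\geq0$, for the associated non-negative operators on $L^2(\mu_\eps)$. The norm of this space is denoted by $\|\cdot\|_\eps$.

Following \cite{KS}, we say that $f_\eps\in L^2(\mu_\eps)$ converges {\em strongly} to $f\in L^2(\mu_0)$ if $\|f-g\|_0+\limsup_{\eps\to0}\|f_\eps-g\|_\eps$ can be made arbitrarily small by a choice of $g\in C_b(\HH)$.

\begin{Theorem}\label{Main} In both cases {\rm(H)} and {\rm(S)}, $\mu_\eps\to\mu_0$ weakly on $\Omega$. If $f_\eps\to f$ strongly, then for every $t\geq0$
$$
e^{-\frac t2H_\eps}f_\eps\longrightarrow e^{-\frac t2H_0}f\qquad\text{strongly}.
$$
\end{Theorem}

\noindent{\bf Remark.} (a) In case (H), $U$ is the potential of \cite{NW}, and the convergence of $\mu_\eps$ is the known result of \cite{SSWW,NW,Wit}. The same $U$ arises in case (S) if $V=\dd^2/2$ and $\lambda=k$ near $L$. In general, $U$ depends on the four-jet of $V$ and the two-jet of $\lambda$ along $L$. Effective potentials of this kind are familiar from constrained quantum systems \cite{FH,WT}.

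(b) The counterterm is needed unless $\tr\Lambda$ is constant. To see this, choose $\lambda$ such that it attains its minimum only on $L$. Without the counterterm, the equilibrium is proportional to $\exp(-\frac1{2\eps^2}\int\lambda(\om_s)ds)\,\mu_\eps$. For every $\eta>0$, $\mu_0$ charges the open set $\{\int\lambda(\om_s)ds<\min\lambda+\eta\}$. Hence $\int\lambda(\om_s)ds\to\min\lambda$ in probability, and the string collapses onto the set where $\tr\Lambda$ is minimal.

\subsection{The corresponding random strings and their limit}\label{proc}

\noindent a. For $\eps\geq0$, $q_\eps$ is a local Dirichlet form with $q_\eps(1)=0$, and its square field is bounded by $\|F'\|^2$. It is therefore quasi-regular \cite{RS}, and $e^{-tH_\eps/2}$ is the transition semigroup of a conservative diffusion $u_\eps$ in $\HH$ that is reversible for $\mu_\eps$.

Suppose that $M=\R^m$, that we are in case (S), and that $V$ and $\lambda$ are constant outside a compact set. Then $u_\eps$ is the solution of
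\begin{equation}\label{spde}
\partial_tu=\frac12\partial_s^2u-\frac{\nabla V(u)}{2\eps^4}+\frac{\nabla\lambda(u)}{4\eps^2}+\xi,\qquad u(t,0)=o,\quad\partial_su(t,1)=0,
\end{equation}
where $\xi$ is $\R^m$-valued space-time white noise (cf. \cite{Fun83,AR}). In case (H), we take $u_\eps$ as the definition of the string reflected at $\partial L(\eps)$. The process $u_0$ is the stochastic heat equation with values in $L$ of \cite{RWZZ}, with the reference measure $\W_L$ weighted by $\varrho$.\\

\noindent b. The next statement applies to the stationary strings. It also applies if the initial law is $\mu_\eps$ conditioned on a ball of $\Omega$, with $\mu_0$-negligible boundary, around any prescribed path in $L$.

\begin{Theorem}\label{Strings} In case {\rm(H)} or {\rm(S)}, let $\nu_\eps$ be probability measures on $\Omega$ with bounded relative entropies $\mathrm{Ent}(\nu_\eps|\mu_\eps)$, which converge weakly to $\nu$. Then $u_\eps$ with initial law $\nu_\eps$ converges in law to $u_0$ with initial law $\nu$. The convergence takes place in $C([0,\infty)\times[0,1],M)$ with the topology of locally uniform convergence.
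\end{Theorem}

\noindent{\bf Remark.} (a) Let $L$ be the unit sphere in $\R^m$, and let $V$ be rotation invariant, say $V=(|x|^2-1)^2$ near $L$. Then $\lambda$ can be taken constant, and $\mu_0=\W_L$. Thus the dynamics of the linear sigma model converge to those of the non-linear one without any counterterm.

(b) We do not treat deterministic initial strings. Nor do we identify $u_0$ with the solutions constructed by regularity structures in \cite{Hai,BGHZ}. Such an identification is conjectured in \cite{RWZZ}.\\

\noindent c. Although the tube is not convex, the estimates behind Theorem \ref{Main} also give a uniform spectral gap.

\begin{Corollary}\label{gap} In case {\rm(H)}, we have $\Var_{\mu_\eps}(F)\leq C\,q_\eps(F)$ for all $F\in\DD(q_\eps)$, with $C$ independent of $\eps$.
\end{Corollary}

\section{The Variational Problem}\label{variational}

\subsection{The It\^o map}\label{itomap}

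\noindent As in \cite{EL}, we use the solution of a stochastic differential equation as a chart for path space. Let $B$ be the canonical Brownian motion in $\R^m$ on $[0,1]$, with law $\Pb$ and filtration $(\FF_r)$. Let $D$ be the Malliavin derivative, $D_uf:=\int_0^1D_rf\,u(r)\,dr$, and let $D^*$ be the Skorokhod integral. For these operators and the spaces $\Dm^{1,p}$, $\Dm^\infty$, we refer to \cite{Nua}, Chapters 1 and 2. A field $u=\varphi h$ is called {\em elementary} if $h\in\HH$ and $\varphi$ is a smooth cylinder function of $B$, bounded with all its derivatives.\\

\noindent The solution of
$$
dy=P(y)\circ dB=P(y)\,dB+\tfrac12\Delta_L\iota(y)\,ds,\qquad y_0=o,
$$
has law $\W_L$, where $\iota:L\to\R^m$ is the inclusion. We extend $P$ smoothly to $\R^m$ with compact support. Let $J_{r,s}$ be the derivative of the flow from time $r$ to time $s$, with $J_{s,r}:=J_{r,s}^{-1}$. It maps $T_{y_r}L$ onto $T_{y_s}L$, and
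\begin{equation}\label{Dy}
D_uy_s=\int_0^sJ_{r,s}P(y_r)u(r)\,dr .
\end{equation}
In particular, almost surely,
\begin{equation}\label{dense}
\{D_hy:h\in\HH\}\ \text{ is dense in }\ P(y)\HH .
\end{equation}
We need one more standard fact. Let $x$ solve an equation with Lipschitz coefficients, and let $j(s,\cdot)$ be uniformly Lipschitz and continuous in $s$. Approximation by finite maxima shows that
\begin{equation}\label{sup}
Y:=\sup_sj(s,x_s)\in\Dm^{1,2},\qquad |D_rY|\leq C\sup_s|D_rx_s| .
\end{equation}

\begin{Lemma}\label{closable} The forms $(q_\eps,\CC)$, $\eps\geq0$, are closable.
\end{Lemma}

\noindent{\bf Proof.} Let $\eps>0$, and suppose that $F_n\to0$ and $\nabla^MF_n\to G$ in $L^2(\mu_\eps)$. Let $dx=\Pi(x)\circ dB$, $x_0=o$. Almost every path for $\mu_\eps$ is the centre of a ball of $\Omega$ on which $d\mu_\eps/d\W_M$ is bounded below. By (\ref{sup}), there is a bounded $\chi\in\Dm^{1,2}$ that equals one if $x$ lies in the concentric ball of half the radius, and that vanishes with its derivative if $x$ lies outside the ball. For elementary $u$,
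$$
\E[\chi F_n(x)D^*u]=\E[F_n(x)D_u\chi]+\E[\chi\langle\nabla^MF_n(x),D_ux\rangle].
$$
In the limit, $\E[\chi\langle G(x),D_ux\rangle]=0$. Hence $G=0$, by (\ref{dense}) applied to $M$. For $\eps=0$, use $y$ and $\chi=1$.\hfill$\Box$

\subsection{Two propositions}

\noindent Everything we need to know about the constraint is contained in the first proposition. Its proof occupies Section \ref{geometry}. Derivatives of $\HH$-valued random variables are measured in the Hilbert-Schmidt norm.

\begin{Proposition}\label{coupling} There are open sets $\Gamma_\eps\subset\Omega$, random paths $X^\eps\in\Dm^{1,2}(\HH)$ with values in $\Omega$, and random variables $\varrho_\eps$ and $\chi_\eps\in\Dm^{1,2}$, $0\leq\chi_\eps\leq1$, with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The image of $\varrho_\eps\Pb$ under $X^\eps$ is the restriction of $\mu_\eps$ to $\Gamma_\eps$. We have $c\leq\varrho_\eps\leq C$ on $\{X^\eps\in\Gamma_\eps\}$ and $\varrho_\eps=0$ elsewhere. Moreover,
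$$
\Pb(X^\eps\notin\Gamma_\eps)+\mu_\eps(\Omega\setminus\Gamma_\eps)+\E\|D\chi_\eps\|^2=O(\eps^\infty).
$$
\item In probability, $\sup_s|X^\eps_s-y_s|\to0$, $\varrho_\eps\to\varrho(y)$ and $\chi_\eps\to1$.
\item $\E\|\chi_\eps DX^\eps-Dy\|^2\to0$, and $\E[\chi_\eps^2\|D_rX^\eps\|^2\,|\,\FF_r]\leq C$.
\item In case {\rm(S)}, $\chi_\eps=0$ on $\{X^\eps\notin\Gamma_\eps\}$. In case {\rm(H)}, $\chi_\eps=1$ on $\{X^\eps\in\Gamma_\eps\}$. In that case, for each $\eps$, the sum in {\rm(1)} can be made as small as we please without affecting the other statements or their constants.
\item For all $p\geq8$, we have $\int|\om_s-\om_{s'}|^p\,d\mu_\eps\leq C_p|s-s'|^{p/4}$.
\end{enumerate}
\end{Proposition}

\noindent By (1) and (2), $\mu_\eps\to\mu_0$ weakly. The second proposition concerns $L$ alone and is proved in Section \ref{regularity}.

\begin{Proposition}\label{regular} Let $f\in L^\infty(\Pb)$ and $G\in L^2(\Pb;\HH)$ satisfy
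\begin{equation}\label{weak}
\E[f\,D^*u]=\E\langle G,D_uy\rangle
\end{equation}
for all elementary $u$. Then $f=F(y)$ for some $F\in\DD(q_0)$, and $\nabla^LF(y)=P(y)G$.
\end{Proposition}

\subsection{Epi-convergence and the proof of Theorem \ref{Main}}

\noindent For $g\in C_b(\HH)$ and $\eps\geq0$, let $I_\eps(F):=q_\eps(F)+\|F-g\|_\eps^2$. The minimizer is $R_\eps g$, where $R_\eps:=(1+H_\eps)^{-1}$, and
\begin{equation}\label{convex}
\|F-R_\eps g\|_\eps^2\leq I_\eps(F)-\min I_\eps .
\end{equation}
We extend $\pi$ from a neighbourhood of $L$ in $M$ to a smooth compactly supported map $\R^m\to\R^m$, and let it act pointwise on paths.

\begin{Lemma}\label{epi} {\rm(i)} If $F\in\CC$, then $F\circ\pi\in\CC$ and $I_\eps(F\circ\pi)\to I_0(F)$. {\rm(ii)} We have $\liminf_{\eps\to0}\min I_\eps\geq\min I_0$.
\end{Lemma}

\noindent{\bf Proof.} (i) The G\^ateaux gradient of $F\circ\pi$ is $d\pi(\om)^\top F'(\pi\om)$. It is bounded, and it is continuous by dominated convergence. Thus $F\circ\pi\in\CC$. On paths in $L$ we have $\nabla^M(F\circ\pi)=\nabla^LF$. The claim follows from $\mu_\eps\to\mu_0$.

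(ii) Choose $F_\eps\in\CC$ with $I_\eps(F_\eps)\leq\min I_\eps+\eps\leq C$. Composition with a smooth contraction of $\R$ that fixes the range of $g$ does not increase $I_\eps$. We may therefore assume that the $F_\eps$ are uniformly bounded. In case (H), we use Proposition \ref{coupling} (4) to arrange that $\sup\|F_\eps'\|^2\,\Pb(X^\eps\notin\Gamma_\eps)\to0$. Put
$$
f_\eps:=\chi_\eps F_\eps(X^\eps),\qquad G_\eps:=1_{\Gamma_\eps}(X^\eps)\nabla^MF_\eps(X^\eps).
$$
By Proposition \ref{coupling} (1), $c\,\E\|G_\eps\|^2\leq\E[\varrho_\eps\|G_\eps\|^2]\leq q_\eps(F_\eps)\leq C$. Along a sequence that realizes the lower limit, we may assume that $f_\eps\rightharpoonup f$ and $G_\eps\rightharpoonup G$ weakly in $L^2(\Pb)$. The limit $f$ is bounded. For elementary $u$,
\begin{eqnarray*}
\E[f_\eps D^*u]&=&\E\langle G_\eps,\chi_\eps D_uX^\eps\rangle+\E[F_\eps(X^\eps)D_u\chi_\eps]\\
&&+\,\E\big[\langle\nabla^MF_\eps(X^\eps),\chi_\eps D_uX^\eps\rangle;\,X^\eps\notin\Gamma_\eps\big].
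\end{eqnarray*}
By Proposition \ref{coupling} (3), the first term tends to $\E\langle G,D_uy\rangle$. The second one tends to zero by (1). The third one vanishes in case (S), and tends to zero in case (H) by the choice made above. Thus (\ref{weak}) holds, and Proposition \ref{regular} gives $f=F(y)$ with $F\in\DD(q_0)$ and $\|\nabla^LF(y)\|\leq\|G\|$.

By Proposition \ref{coupling} (1) and (2), we have the weak limits
$$
\varrho_\eps^{1/2}G_\eps\rightharpoonup\varrho(y)^{1/2}G,\qquad
\varrho_\eps^{1/2}(F_\eps-g)(X^\eps)\rightharpoonup\varrho(y)^{1/2}(F-g)(y).
$$
Lower semi-continuity of the norm yields $\liminf I_\eps(F_\eps)\geq I_0(F)\geq\min I_0$.\hfill$\Box$\\

\noindent{\bf Proof of Theorem \ref{Main}.} Let $F\in\CC$. By (\ref{convex}) and Lemma \ref{epi}, both $\|F\circ\pi-R_0g\|_0^2$ and $\limsup\|F\circ\pi-R_\eps g\|_\eps^2$ are at most $I_0(F)-\min I_0$. This can be made arbitrarily small, so $R_\eps g\to R_0g$ strongly. The $R_\eps$ are contractions. Hence $R_\eps f_\eps\to R_0f$ whenever $f_\eps\to f$ strongly, and the same holds for polynomials in $R_\eps$. Finally, $e^{-tH_\eps/2}$ is a continuous function of $R_\eps$ on $[0,1]$, and this function does not depend on $\eps$. The Weierstrass theorem completes the proof.\hfill$\Box$

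\subsection{The proofs of Theorem \ref{Strings} and Corollary \ref{gap}}

\noindent{\bf Proof of Theorem \ref{Strings}.} a. The densities $d\nu_\eps/d\mu_\eps$ are uniformly integrable, and $\nu\ll\mu_0$ by lower semi-continuity of the entropy. For $g_0,\ldots,g_n\in C_b(\HH)$, let
$$
f_\eps:=g_0\,e^{-\frac{t_1}2H_\eps}\big(g_1\cdots e^{-\frac{t_n}2H_\eps}g_n\big),\qquad\eps\geq0 .
$$
These functions are uniformly bounded, and $f_\eps\to f_0$ strongly by Theorem \ref{Main}. The approximating functions $g$ in the definition of strong convergence can be taken with the same bound. Uniform integrability then gives $\int f_\eps\,d\nu_\eps\to\int f_0\,d\nu$. So the finite dimensional distributions in $\HH$ converge.

b. By uniform integrability again, it suffices to prove tightness for the stationary processes. For $h\in\HH$, truncation shows that $\langle\cdot,h\rangle\in\DD(q_\eps)$, with square field at most $\|h\|^2$. We apply the Lyons-Zheng decomposition (\cite{FOT}, Section 5.7). It writes $\langle u_\eps(t)-u_\eps(t'),h\rangle$ as the mean of a forward and a backward martingale increment, each with quadratic variation at most $\|h\|^2|t-t'|$. Its $L^p$-norm is thus at most $C_p\|h\|\,|t-t'|^{1/2}$.

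Let $|t-t'|\leq1$. We compare the value of the string at $s$ with its average over an interval of length $|t-t'|^{1/2}$ containing $s$. With Proposition \ref{coupling} (5), this gives
$$
\|u_\eps(t,s)-u_\eps(t',s')\|_{L^p}\leq C_p\big(|t-t'|^{1/8}+|s-s'|^{1/4}\big)
$$
for all $p\geq8$. The same estimate holds for $u_0$. Kolmogorov's criterion gives jointly continuous versions and tightness.\hfill$\Box$\\

\noindent{\bf Proof of Corollary \ref{gap}.} We use the Clark-Ocone formula, as in \cite{Fan}. Let $F\in\CC$ and $f:=\chi_\eps F(X^\eps)$. By the conditional Cauchy-Schwarz inequality and Proposition \ref{coupling} (3),
$$
\Var_\Pb(f)=\E\int_0^1\big|\E[D_rf|\FF_r]\big|^2dr\leq C\,\E\|\nabla^MF(X^\eps)\|^2+2\sup F^2\;\E\|D\chi_\eps\|^2 .
$$
Keep $\eps$ and $F$ fixed, and let the sum in Proposition \ref{coupling} (1) tend to zero. By the bounds on $\varrho_\eps$, the right hand side is at most $Cq_\eps(F)+o(1)$, and $\Var_{\mu_\eps}(F)\leq C\Var_\Pb(f)+o(1)$. The inequality extends to $\DD(q_\eps)$ by closure.\hfill$\Box$

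\section{The Geometry of the Constraint and a Proof of Proposition \ref{coupling}}\label{geometry}

\noindent We show that $\mu_\eps$ is, up to a bounded weight and a negligible set, the law of a diffusion with a strong drift towards $L$. We then study the linearization of this diffusion.

\subsection{A projection adapted to the drift}

\noindent The map $\Phi$ below is a Taylor approximation of the projection used in \cite{Kat}.

\begin{Lemma}\label{taylor} In case {\rm(S)}, the equations {\rm(\ref{wkb})} have solutions, and $U|_L$ does not depend on their choice. In both cases, there is a smooth $\R^m$-valued map $\Phi=\pi+O(\dd^2)$ near $L$ such that
\begin{equation}\label{limitdrift}
\tfrac12\Delta\Phi+d\Phi(\nabla a)=\tfrac12\Delta_L\iota\qquad\text{on }L.
\end{equation}
In case {\rm(H)} we have $\Phi=\pi$, and in case {\rm(S)} we have $d\Phi(\nabla S)=O(\dd^4)$.
\end{Lemma}

\noindent{\bf Proof.} For $f\in C^\infty(L)$, the function $f\circ\pi$ is constant along normal geodesics. Hence $\Delta(f\circ\pi)=\Delta_Lf$ on $L$. This settles case (H), where $a|_L=0$.

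Consider case (S). The metric differs from the Sasaki metric by $O(\dd)$ on pairs of horizontal vectors, and by $O(\dd^2)$ if one of the vectors is vertical (\cite{NW}, Section 3.1). For every $S=\frac12\langle w,\Lambda w\rangle+O(\dd^3)$, this implies
\begin{equation}\label{gradS}
dw(\nabla S)=\Lambda w+O(\dd^2),\qquad d(f\circ\pi)(\nabla S)=\tfrac12\langle w,\Lambda'w\rangle+O(\dd^3).
\end{equation}
Here $\Lambda'$ is the covariant derivative of $\Lambda$ in the direction $\nabla f$. Let $\mathcal I^j$ be the space of smooth functions that are $O(\dd^j)$. The quotient $\mathcal I^j/\mathcal I^{j+1}$ consists of the fibrewise homogeneous polynomials of degree $j$ on $NL$. By (\ref{gradS}), $\langle\nabla S,\nabla\cdot\rangle$ acts on it as the fibre derivative in the direction $\Lambda w$. The eigenvalues of this operator are sums of $j$ eigenvalues of $\Lambda$, so it is invertible for $j\geq1$.

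For the quadratic part of $S$ we have $|\nabla S|^2-2V\in\mathcal I^3$. Adding $S_j\in\mathcal I^j$, $j\geq3$, changes $|\nabla S|^2$ by $2\langle\nabla S,\nabla S_j\rangle$ modulo $\mathcal I^{j+1}$. So $S$ exists and is unique modulo $\mathcal I^5$. Next, $\lambda-\Delta S\in\mathcal I^1$, because $\lambda|_L=\tr\Lambda$. So $a$ exists and is unique modulo $\mathcal I^3$, which determines $U|_L$. In the same way, we correct $\pi$ by terms in $\mathcal I^2$ and $\mathcal I^3$ to obtain $\Phi$.

Write a component of $\Phi$ as $f\circ\pi+\frac12\langle w,Aw\rangle+O(\dd^3)$, with $A$ symmetric. By (\ref{gradS}), $\Lambda A+A\Lambda=-\Lambda'$. Therefore $\tr A=-\frac12\tr(\Lambda^{-1}\Lambda')=-2\langle\nabla f,\nabla a\rangle$ on $L$. This is (\ref{limitdrift}).\hfill$\Box$\\

\noindent Let $Q$ be the orthogonal projection of $\R^m$ onto $N_{\pi(x)}L$. The connection map $K:=Q\,dw$ is an $\R^m$-valued one-form near $L$, and
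\begin{equation}\label{split}
v=d\Phi(v)+Kv+O(\dd\,|v|),\qquad v\in TM .
\end{equation}

\subsection{An approximate solution of the backward equation}

\noindent We use the abbreviations
$$
\beps:=\eps^{9/10},\qquad\sigma:=(1-s)/\eps^2,\qquad\kappa_\eps(s):=\eps^{-2}e^{-c_0\sigma},
$$
with a small fixed $c_0>0$. The function $\kappa_\eps$ accounts for a boundary layer at the free end of the string. It satisfies $\int_0^1\kappa_\eps\leq C$, and $\int_0^s\kappa_\eps\to0$ for $s<1$. The Lie derivative is denoted by $\LL$.

\begin{Lemma}\label{backward} There are functions $S_\eps$, on $[0,1]\times L(\eps)$ in case {\rm(H)} and on $[0,1]\times L(\beps)$ in case {\rm(S)}, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\psi_\eps:=e^{a-S_\eps}$ is uniformly bounded, $\psi_\eps(0,o)$ has a positive limit, and $|S_\eps(1,\cdot)|\leq C\eps^{1/2}$. Moreover,
$$
(\partial_s+\tfrac12\Delta-V_\eps)\psi_\eps=(e_\eps-\tfrac12U)\psi_\eps,\qquad|e_\eps|\leq C\eps^{1/2}(1+\kappa_\eps).
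$$
\item $b_\eps:=d\Phi(\nabla S_\eps)$ satisfies $|b_\eps|\leq C\eps^{1/2}(1+\kappa_\eps)$ and $|db_\eps|\leq C(\eps^{1/2}+\kappa_\eps)$.
\item $\langle Kv,(\LL_{\nabla S_\eps}K)v\rangle\geq\eps^{-2}\big(c|Kv|^2-C\beps\,|Kv||v|\big)-C\kappa_\eps|v|^2$.
\end{enumerate}
In case {\rm(H)}, let $0<\eta<1$. Then the restriction of $S_\eps$ to $L((1-\eta)\eps)$ has an extension to $L(\beps)$, of class $C^2$ in space, that satisfies {\rm(ii)} and {\rm(iii)} with constants independent of $\eta$.
\end{Lemma}

\noindent{\bf Proof.} For every vector field $Y$, we have
\begin{equation}\label{lie}
\LL_YK=(YQ)\,dw+Q\,d(Yw).
\end{equation}

\noindent a. {\em Case} (H). Let $g(\sigma,r)$ be the probability that Brownian motion in $\R^k$, started at radius $r$, stays in the unit ball up to time $\sigma$. Put
$$
S_\eps:=-\log g(\sigma,\dd/\eps)-\lambda_0\sigma/2 .
$$
Since $\Delta\dd=(k-1)/\dd+\partial_\dd\log\rho$, every function $f=f(\dd)$ satisfies
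$$
\rho^{1/2}\Delta(\rho^{-1/2}f)=f''+\frac{k-1}\dd f'-Uf .
$$
This gives the equation in (i), with $e_\eps=0$. Also $S_\eps(1,\cdot)=0$. As $\sigma\to\infty$, $e^{\lambda_0\sigma/2}g$ converges, smoothly on the closed ball, to a positive multiple of the ground state $\varphi_0$. The remaining claims of (i) follow.

The function $g(\sigma,\cdot)$ is log-concave \cite{BL}. The product formula for Bessel functions gives $\varphi_0(r)=\varphi_0(0)\prod_n(1-\alpha_nr^2)$, with $1=\alpha_1>\alpha_2>\ldots>0$. Hence $-(\log\varphi_0)''\geq2$. Since $\varphi_0$ has a simple zero at the boundary, $e^{\lambda_0\sigma/2}g/\varphi_0$ converges in $C^2$ to a positive constant. Thus $-\partial_r^2\log g$ is non-negative for all $\sigma$ and at least one for large $\sigma$. It follows that
\begin{equation}\label{strict}
\partial_\dd^2S_\eps\geq\eps^{-2}-C\kappa_\eps .
\end{equation}
This bound persists if we continue $S_\eps$ beyond $\dd=(1-\eta)\eps$ by its second order Taylor polynomial in $\dd$.

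The field $\nabla S_\eps$ is tangent to the normal geodesics. Therefore $b_\eps=0$, and (\ref{lie}) shows that $\LL_{\nabla S_\eps}K$ is $K$ multiplied by the Euclidean Hessian of $S_\eps$ as a radial function of $w$. The eigenvalues of this Hessian are $\partial_\dd^2S_\eps$ and $\partial_\dd S_\eps/\dd$. The latter is an average of the former, so (\ref{strict}) implies (iii).\\

\noindent b. {\em Case} (S). Put $S_\eps:=\eps^{-2}(S+\alpha_\sigma)+\gamma_\sigma-\frac k2\log2$, where
$$
\alpha_\sigma:=-\tfrac12\big\langle w,\Lambda(1-\tanh\sigma\Lambda)w\big\rangle,\qquad\gamma_\sigma:=\tfrac12\log\det\big(1+e^{-2\sigma\Lambda}\big).
$$
The coefficients of $\alpha_\sigma$ and the function $\gamma_\sigma$ are $O(e^{-c_0\sigma})$, with all derivatives. We have $S+\alpha_\sigma\geq-C\dd^3$ and $S+\alpha_0=O(\dd^3)$. Moreover, $\beps^3\eps^{-2}\leq\eps^{1/2}=\beps^5\eps^{-4}$. This proves the first sentence of (i).

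Now expand $\psi_\eps^{-1}(\partial_s+\frac12\Delta-V_\eps)\psi_\eps$. By (\ref{wkb}), the terms without $\alpha_\sigma$ and $\gamma_\sigma$ add up to
\begin{equation}\label{stationary}
\frac{|\nabla S|^2-2V}{2\eps^4}+\frac{\lambda-\Delta S-2\langle\nabla S,\nabla a\rangle}{2\eps^2}-\frac U2=-\frac U2+O(\eps^{1/2}).
\end{equation}
The other terms are
$$
\frac{\partial_\sigma\alpha_\sigma+\langle\nabla S,\nabla\alpha_\sigma\rangle+\frac12|\nabla\alpha_\sigma|^2}{\eps^4}+\frac{\partial_\sigma\gamma_\sigma-\frac12\Delta\alpha_\sigma}{\eps^2}+O\big((\dd+\eps^2)\kappa_\eps\big).
$$
The quadratic part of the first numerator vanishes, since $\tanh'=1-\tanh^2$. The second numerator vanishes on $L$, since $\partial_\sigma\gamma_\sigma=-\frac12\tr(\Lambda(1-\tanh\sigma\Lambda))$. So these terms are $O((\dd^3\eps^{-2}+\dd+\eps^2)\kappa_\eps)$, and (i) follows.

On $L(\beps)$, the function $\eps^{-2}\alpha_\sigma+\gamma_\sigma$ has gradient $O(\beps\kappa_\eps)$ and Hessian $O(\kappa_\eps)$. Together with $d\Phi(\nabla S)=O(\dd^4)$, this gives (ii). By (\ref{gradS}) and (\ref{lie}), $\LL_{\nabla S}K=\Lambda K+O(\dd)$, and this gives (iii).\hfill$\Box$\\

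\noindent The next lemma controls the paths that move away from $L$. We write $E^x$ for the expectation of Brownian motion on $M$ started at $x$.

\begin{Lemma}\label{survival} {\rm(i)} $E^x[\exp(-\int_0^sV_\eps)]\leq C\eps^{-2}$ for all $x\in M$ and $s\leq1$. {\rm(ii)} In case {\rm(S)}, the exit time $\tau'$ from $L(\beps/2)$ satisfies
$$
E^o\Big[\exp\Big(-\int_0^{\tau'}V_\eps\Big);\,\tau'\leq1\Big]=O(\eps^\infty).
$$
\end{Lemma}

\noindent{\bf Proof.} In case (H), (i) follows from Lemma \ref{backward} (i) and the Feynman-Kac formula. In case (S), let $\psi:=e^{a-S/\eps^2}$. By (\ref{stationary}), $(\frac12\Delta-V_\eps)\psi\leq C\psi$ on $L(\beps)$. Fix a smooth $\chi:\R\to[0,1]$ that equals one on $(-\infty,\frac12]$ and zero on $[\frac34,\infty)$. We claim that
$$
g_1:=\chi(\dd/\beps)\psi+\eps^2\ \text{ on }M,\qquad g_2:=\psi+\eps^2\cosh(\dd/\eps)\ \text{ on }L(\beps)
$$
satisfy $(\frac12\Delta-V_\eps)g_j\leq Cg_j$. The error caused by the cutoff is $O(\eps^\infty)$, hence at most $g_1$. Furthermore, $\Delta\cosh(\dd/\eps)\leq C\eps^{-2}\cosh(\dd/\eps)$, and $V_\eps\geq(cR^2-C)\eps^{-2}$ where $\dd\geq R\eps$. For large fixed $R$, the second summand of $g_j$ therefore contributes a non-positive term where $\dd\geq R\eps$. Where $\dd<R\eps$, its contribution is bounded above and $\psi\geq c$. This proves the claim.

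Consequently, $g_j(\om_s)\exp(-\int_0^s(V_\eps+C))$ is a supermartingale, stopped at $\tau'$ if $j=2$. Now (i) follows from $\eps^2\leq g_1\leq C$. Statement (ii) follows from $g_2(o)\leq C$ and $g_2(\om_{\tau'})\geq\eps^2\cosh(\frac12\eps^{-1/10})$.\hfill$\Box$

\subsection{The diffusion and its linearization}

\noindent Let $X=X^\eps$ be the solution of
\begin{equation}\label{sde}
dX=\Pi(X)\circ dB+\nabla(a-S_\eps)(s,X)\,ds,\qquad X_0=o .
\end{equation}
In case (H), we use the extension of $S_\eps$ from Lemma \ref{backward}. The parameter $\eta$ will be chosen later, and no constant below depends on it. Outside $L(\beps)$, the drift is continued to a vector field on $M$ with bounded $C^1$-norm. Then $X\in\Dm^{1,2}(\HH)$. For a unit vector $e\in\R^m$, the process $v_s:=D_rX_s\,e$, $s\geq r$, solves the linearized equation with $v_r=\Pi(X_r)e$. Let $\tau$ be the minimum of $1$ and the exit time of $X$ from $L(\beps)$.

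\begin{Lemma}\label{linear} {\rm(i)} On $\{\tau>r\}$, we have
$$
\E\Big[\sup_{r\leq s\leq\tau}|v_s|^4+\eps^{-2}\int_r^\tau|Kv_s|^4ds\;\Big|\;\FF_r\Big]\leq C .
$$
{\rm(ii)} $\E\sup_{s\leq\tau}|X_s-y_s|^4\to0$. {\rm(iii)} For $r\leq s<1$, $\E[|v_s-D_ry_s\,e|^2;\,\tau>s]\to0$.
\end{Lemma}

\noindent{\bf Proof.} (i) Let $Y_j:=\Pi e_j$, where $e_1,\ldots,e_m$ is the standard basis. For a smooth one-form $\vartheta$, It\^o's formula reads
$$
d\,\vartheta(v)=\sum_j(\LL_{Y_j}\vartheta)(v)\,dB^j+\Big(\frac12\sum_j\LL_{Y_j}^2\vartheta+\LL_{\nabla a}\vartheta-\LL_{\nabla S_\eps}\vartheta\Big)(v)\,ds .
$$
Only the last coefficient depends on $\eps$. We apply the formula to $K$ and to $d\Phi$, for which $\LL_{\nabla S_\eps}d\Phi=db_\eps$. By (\ref{split}), $n:=|d\Phi(v)|^4+|Kv|^4$ is comparable to $|v|^4$ up to time $\tau$. Young's inequality and $\beps^4\leq\eps^2$ allow us to absorb the term $\eps^{-2}\beps\,|Kv|^3|v|$. Lemma \ref{backward} (ii) and (iii) then show that the drift of $n$ is at most
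$$
-c\,\eps^{-2}|Kv|^4+C(1+\kappa_\eps)\,n .
$$
The martingale part of $n$ has quadratic variation at most $Cn^2ds$. Since $\int_0^1\kappa_\eps\leq C$, the inequalities of Gronwall and Doob give $\E[\sup_{r\leq s\leq\tau}n_s^2\,|\,\FF_r]\leq C$. Taking conditional expectations in the equation for $n$ gives the bound on the integral.

(ii) Let $\Sigma:=d\Phi\circ\Pi$ and $b:=\frac12\Delta\Phi+d\Phi(\nabla a)$, extended smoothly to $\R^m$ with compact support. Up to time $\tau$,
\begin{equation}\label{projected}
d\,\Phi(X)=\Sigma(X)\,dB+b(X)\,ds-b_\eps(s,X)\,ds .
\end{equation}
By (\ref{limitdrift}), $y$ solves $dy=\Sigma(y)dB+b(y)ds$. Moreover, $|X-\Phi(X)|\leq C\beps$ and $\int_0^\tau|b_\eps|\,ds\leq C\eps^{1/2}$. The usual Gronwall estimate proves (ii).

(iii) The process $v':=d\Phi(v)$ starts from $\Sigma(X_r)e$ and satisfies
$$
dv'=d\Sigma_X(v)\,dB+db_X(v)\,ds-db_\eps(v)\,ds .
$$
The process $v^0:=D_ry\,e$ starts from $\Sigma(y_r)e$. It satisfies the same equation with $(y,v^0)$ in place of $(X,v)$ and without the last term. By (\ref{split}),
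$$
|v-v^0|\leq|v'-v^0|+|Kv|+C\beps\,|v| .
$$
By (i), the last two terms tend to zero in $L^2(ds\,d\Pb)$ on $\{r\leq s<\tau\}$. By (ii), so does $|X-y|\,|v^0|$. The integral of $db_\eps(v)$ up to $s\wedge\tau$ is bounded by $C(\eps^{1/2}+\int_0^s\kappa_\eps)\sup|v|$, which tends to zero in $L^2$. Gronwall's inequality gives $\E[|v'_s-v^0_s|^2;\tau>s]\to0$.

It remains to treat $Kv_s$ at a fixed time. As in (i), the function $m(s):=\E[|Kv_s|^4;\tau>s]$ satisfies $m'\leq-c\eps^{-2}m+C(1+\kappa_\eps)$ in the sense of distributions. Hence $m(s)\to0$ for $r<s<1$. This proves (iii) off the diagonal $s=r$. The derivative is defined only for almost every $r$, and (iii) is understood in this sense.\hfill$\Box$

\subsection{The proof of Proposition \ref{coupling}}

\noindent Let $\Gamma_\eps$ be the set of paths that stay in $L((1-\eta)\eps)$ in case (H), and in $L(\beps)$ in case (S). With the cutoff $\chi$ from the proof of Lemma \ref{survival}, put $\chi_\eps:=\chi(\sup_s\dd(X_s)/\beps)$.\\

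\noindent a. Stop the paths when they leave the tube that defines $\Gamma_\eps$. By Girsanov's theorem and Lemma \ref{backward} (i), the law of $X$ then has the density process
\begin{equation}\label{girsanov}
\frac{\psi_\eps(s,\om_s)}{\psi_\eps(0,o)}\exp\Big(-\int_0^s\big(V_\eps+e_\eps-\tfrac12U\big)\Big)
\end{equation}
with respect to $\W_M$.

In case (S), this density is at most $C\exp(-\int_0^sV_\eps)$. By Lemma \ref{survival} (ii), $X$ leaves $L(\beps/2)$ with probability $O(\eps^\infty)$. Both parts of that lemma and the strong Markov property give $Z_\eps\mu_\eps(\Omega\setminus\Gamma_\eps)=O(\eps^\infty)$.

In case (H), fix $\eps$. The density (\ref{girsanov}) is bounded, and $\psi_\eps$ vanishes on $\partial L(\eps)$ for $s<1$. Under $\W_M$, the exit time from $L(\eps)$ is almost surely different from $1$. By dominated convergence, $\Pb(X\notin\Gamma_\eps)\to0$ as $\eta\to0$. Clearly $\mu_\eps(\Omega\setminus\Gamma_\eps)\to0$ as well. We take $\eta=\eta(\eps)$ so small that both are $O(\eps^\infty)$. Any smaller $\eta$ is allowed.

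In both cases, (\ref{sup}) and Lemma \ref{linear} (i) give
$$
\E\|D\chi_\eps\|^2\leq C\beps^{-2}\,\Pb\big(\sup_s\dd(X_s)\geq\beps/2\big)^{1/2}.
$$
This proves (4), and it shows that $\E\|D\chi_\eps\|^2=O(\eps^\infty)$.\\

\noindent b. By (\ref{mueps}) and (\ref{girsanov}), the first claim of (1) holds with
$$
\varrho_\eps:=1_{\Gamma_\eps}(X)\,\frac{\psi_\eps(0,o)}{Z_\eps}\exp\Big(\int_0^1\big(e_\eps-\tfrac12U\big)(s,X_s)\,ds-a(X_1)+S_\eps(1,X_1)\Big).
$$
On $\{X\in\Gamma_\eps\}$, the exponential is bounded above and below. By Lemma \ref{backward} (i) and Lemma \ref{linear} (ii), it converges in probability to $Z_0\varrho(y)$. Taking expectations and using a., we find $Z_\eps/\psi_\eps(0,o)\to Z_0$. In particular $Z_\eps\geq c$, and (1) and (2) follow.

On $\{\chi_\eps>0\}$ we have $\tau=1$. So (3) follows from Lemma \ref{linear} (i) and (iii), by dominated convergence in $(r,s)$.\\

\noindent c. It remains to prove (5). Let first $|s-s'|\leq\eps^2$. We use the Markov property at $s$ and $s'$, Lemma \ref{survival} (i) on the two outer intervals, and $V_\eps\geq-C\eps^{-2}$ on the inner one. For $p\geq8$, this gives
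$$
\int|\om_s-\om_{s'}|^pd\mu_\eps\leq C_p\,\eps^{-4}|s-s'|^{p/2}\leq C_p|s-s'|^{p/4}.
$$
By summation, all moments of arbitrary increments grow at most polynomially in $1/\eps$. Let now $|s-s'|>\eps^2$. By the Cauchy-Schwarz inequality, $\Omega\setminus\Gamma_\eps$ contributes $O(\eps^\infty)$. On $\Gamma_\eps$ we use $\varrho_\eps\leq C$ and (\ref{projected}). They bound the $L^p$-norm of the increment by $C_p(|s-s'|^{1/2}+\eps^{1/2})\leq C_p|s-s'|^{1/4}$.\hfill$\Box$

\section{Regularity and a Proof of Proposition \ref{regular}}\label{regularity}

\noindent We have to approximate $f$ by functions in $\CC$ with bounded energy. To this end, we condition $f$ on the values of $y$ on a grid, and then average over the position of the grid. Since $\varrho$ is bounded above and below, it plays no role here. The constants in this section may depend on $f$ and $G$, but not on the grid.\\

\noindent Both sides of (\ref{weak}) are continuous in $u\in\Dm^{1,4}(\HH)$, so the identity extends to this space. We write $D_uf:=\langle G,D_uy\rangle$. Replacing $u$ by $\zeta u$ gives
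\begin{equation}\label{leibniz}
\E[\zeta f\,D^*u]=\E[\zeta D_uf+fD_u\zeta],\qquad\zeta\in\Dm^\infty,\ u\in\Dm^\infty(\HH).
\end{equation}
We use the standard estimates for equations with smooth coefficients. The variables $y_s$ and $J_{r,s}$ lie in $\Dm^\infty$. In every $L^p$, the differences $y_s-y_r$ and $J_{r,s}-1$ are $O(|s-r|^{1/2})$, and the derivatives $D_{r'}y_s$ and $D_{r'}J_{r,s}$ are uniformly bounded.

\subsection{The redundant noise}

\noindent The decomposition of $B$ used in the next proof goes back to \cite{EY}.

\begin{Lemma}\label{measurable} $f$ is a measurable function of $y$.
\end{Lemma}

\noindent{\bf Proof.} Let $N_s:\R^{m-l}\to(T_{y_s}L)^\perp$ be an orthonormal frame that is parallel along $y$. It is a function of $y$, and $\beta:=\int N^\top dB$ is a Brownian motion. Since
$$
B_s=y_s-o-\frac12\int_0^s\Delta_L\iota(y_r)\,dr+\int_0^sN\,d\beta ,
$$
the pair $(y,\beta)$ generates $\FF_1$. For bounded deterministic $h$, let $\EE$ be the stochastic exponential of $\int\langle h,d\beta\rangle$, and let $u:=\EE Nh\in\Dm^\infty(\HH)$. Then $D^*u=\EE_1-1$, and $D_uy=0$ by (\ref{Dy}). For a smooth cylinder function $\zeta$ of $y$, (\ref{leibniz}) gives $\E[f\zeta\EE_1]=\E[f\zeta]$. The same holds with $1$ in place of $f$. Thus $y$ and $\beta$ are independent, and $f-\E[f|y]$ is orthogonal to all products $\zeta\EE_1$. These are total in $L^2(\Pb)$.\hfill$\Box$

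\subsection{Conditioning on a grid}

\noindent A {\em $\delta$-grid} $T$ consists of points $0=s_0<s_1<\ldots<s_n\leq1$ with $\delta\leq s_i-s_{i-1}\leq2\delta$ and $1-s_n\leq\delta$. We put $s_{n+1}:=1$ and $A_i:=[s_{i-1},s_{i+1}]$. The vector $y_T:=(y_{s_1},\ldots,y_{s_n})$ has a smooth positive density on $L^n$. For a function $g$ on $L^n$, with gradient $\nabla_ig$ in the $i$-th factor, let
$$
q_T(g):=\sum_{i=1}^n\E|\nabla_ig(y_T)|^2 .
$$
The error made by conditioning is $\mathsf v(T):=\E\Var(f|y_T)$.

Since $G$ is only square integrable, we cut off large values of $J$. With $\chi$ as before, let
$$
\zeta:=\prod_{i=1}^n\chi\Big(\frac1\delta\int_{A_i}|J_{s_i,s}-1|^2ds\Big)\in\Dm^\infty,
$$
where $|\cdot|$ is the Euclidean matrix norm. Each argument of $\chi$ is $O(\delta)$ in every $L^p$. Hence $1-\zeta$ and $D\zeta$ are $O(\delta^\infty)$ in every $L^p$. We define the bounded function $f_T$ on $L^n$ by $f_T(y_T):=\E[\zeta f|y_T]$.

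The derivative of $f_T$ is a conditional expectation plus a covariance. Identities of this kind are familiar from the two-scale method for spin systems \cite{GOVW}.

\begin{Lemma}\label{grid} $f_T$ lies in the Sobolev space $\mathrm H^1(L^n)$, and
$$
q_T(f_T)\leq C\delta+C\delta^{-1/2}\,\mathsf v(T).
$$
\end{Lemma}

\noindent{\bf Proof.} a. For $1\leq i\leq n$, let $\theta_i$ be the continuous function that equals one at $s_i$ and zero at the other points of $T$, is linear between them, and is constant on $[s_n,1]$. For a basis vector $e$ of $\R^m$, put
$$
u(r):=\theta_i'(r)\,J_{s_i,r}P(y_{s_i})e .
$$
By (\ref{Dy}), $D_uy_s=\theta_i(s)J_{s_i,s}P(y_{s_i})e$. So $D_u$ acts on functions of $y_T$ as the vector field $\partial:=\langle e,\nabla_i\rangle$. For $g\in C^\infty(L^n)$, (\ref{leibniz}) gives
$$
\E[\zeta f\,\partial g(y_T)]=\E\big[g(y_T)\big(\zeta fD^*u-\zeta D_uf-fD_u\zeta\big)\big].
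$$
Similarly, $\E[\partial g(y_T)]=\E[g(y_T)D^*u]$. This identifies $-\E[D^*u|y_T]$ as the divergence of $\partial$ with respect to the law of $y_T$. In the sense of distributions, we obtain
\begin{equation}\label{covariance}
\partial f_T=\E[\zeta D_uf+fD_u\zeta\,|\,y_T]-\Cov(\zeta f,D^*u\,|\,y_T).
\end{equation}
By the choice of $\zeta$, we have $|\zeta D_uf|^2\leq C\delta\int_{A_i}|G|^2ds$. Each point lies in the interior of at most two intervals $A_i$. So the first term in (\ref{covariance}) contributes at most $C\delta$ to $q_T(f_T)$.

b. Write $u=\sum_jz_jh_j$, where
$$
h_j(r):=\theta_i'(r)J_{s_{i-1},r}e_j,\qquad z:=J_{s_i,s_{i-1}}P(y_{s_i})e .
$$
The $h_j$ are adapted, so that
$$
D^*u=\sum_jz_j\int\langle h_j,dB\rangle-\sum_jD_{h_j}z_j .
$$
We have $|\theta_i'|\leq1/\delta$ and $|A_i|\leq4\delta$. The following estimates therefore hold in every $L^p$:
$$
\begin{array}{ll}
D_{h_j}z_j=O(1),&z=P(y_{s_{i-1}})e+O(\delta^{1/2}),\\[1mm]
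\int\langle h_j,dB\rangle=\int\theta_i'\,dB^j+O(1),\quad&\int\theta_i'\,dB=O(\delta^{-1/2}).
\end{array}
$$
Likewise, $\int\theta_i'\,dy=P(y_{s_{i-1}})\int\theta_i'\,dB+O(1)$. Consequently,
$$
D^*u=\Big\langle e,\int\theta_i'\,dy\Big\rangle+r_{i,e},\qquad\E|r_{i,e}|^p\leq C_p .
$$
The first term is a function of $y_T$, so it drops out of the covariance in (\ref{covariance}).

c. The remainder $r_{i,e}$ is a function of $y_{s_{i-1}}$ and of the increments of $B$ on $A_i$. Each $y_{s_j}$ is a function of $y_{s_{j-1}}$ and of the increments of $B$ on $[s_{j-1},s_j]$. Hence, given $y_T$, the increments on different grid intervals are independent. For fixed $e$, the $r_{i,e}$ with even $i$ are thus conditionally independent, and so are those with odd $i$. Bessel's inequality gives
$$
\sum_{i,e}\Cov(\zeta f,r_{i,e}\,|\,y_T)^2\leq2m\,Y\Var(\zeta f\,|\,y_T),\qquad Y:=\max_{i,e}\E[r_{i,e}^2\,|\,y_T].
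$$
Since $\E Y^p\leq C_p/\delta$ for all $p$, we have $\E[Y;Y>\delta^{-1/2}]=O(\delta^\infty)$. Moreover, $f$ is bounded, and $\E\Var(\zeta f|y_T)\leq2\mathsf v(T)+O(\delta^\infty)$. So the covariances contribute at most $C\delta^{-1/2}\mathsf v(T)+O(\delta^\infty)$ to $q_T(f_T)$.\hfill$\Box$

\subsection{Refining the grid}

\noindent Lemma \ref{grid} bounds the energy by the conditional variance. A Poincar\'e inequality for midpoints gives a bound in the opposite direction, and the two can be combined.

\begin{Lemma}\label{refine} For small $\delta$ and every $\delta$-grid $T$, we have
$$
\E|f-f_T(y_T)|^2\leq C\delta^2,\qquad q_T(f_T)\leq C\delta .
$$
\end{Lemma}

\noindent{\bf Proof.} Add all midpoints to $T$, and also the point $s_n+\delta/2$ if it is less than $1$. The result is a $\delta/2$-grid $T'$. Let $p_t$ be the heat kernel of $L$. Given $y_T$, the values of $y$ at the new points are independent. The law $\nu$ of each has a density proportional to $p_t(x,\cdot)p_t(\cdot,x')$ or to $p_t(x,\cdot)$. Here $\delta/2\leq t\leq\delta$, and $x,x'$ are the values at the neighbouring points of $T$.

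Fix a small $r_0>0$. Outside an event of probability $O(\delta^\infty)$, all neighbouring values satisfy $d_L(x,x')\leq r_0/10$. By the Gaussian upper bound for $p_t$ and its short time asymptotics near the diagonal, $\nu$ then has mass at most $Ce^{-c/\delta}$ outside the ball of radius $r_0$ around $x$. In normal coordinates on this ball, its density is comparable to a multiple of $e^{-\Psi/t}$. The function $\Psi$ is $\frac12(d_L(x,\cdot)^2+d_L(\cdot,x')^2)$ or $\frac12d_L(x,\cdot)^2$, and it is uniformly convex. The Brascamp-Lieb variance inequality \cite{BL} therefore gives
$$
\Var_\nu(g)\leq C\delta\int|\nabla g|^2d\nu+Ce^{-c/\delta}\sup g^2 .
$$
The variance is subadditive for product measures. Hence
$$
\E\Var\big(f_{T'}(y_{T'})\,|\,y_T\big)\leq C\delta\,q_{T'}(f_{T'})+O(\delta^\infty).
$$
Since $f_{T'}(y_{T'})$ differs from $\E[f|y_{T'}]$ by $O(\delta^\infty)$ in $L^2$, Lemma \ref{grid} yields
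$$
\mathsf v(T)-\mathsf v(T')=\E\Var\big(\E[f|y_{T'}]\,\big|\,y_T\big)\leq C\delta^2+C\delta^{1/2}\mathsf v(T').
$$
We sum this inequality over the successive refinements of $T$. Along them, $\mathsf v$ decreases to zero, by Lemma \ref{measurable} and martingale convergence. The result is $\mathsf v(T)\leq C\delta^2+C\delta^{1/2}\mathsf v(T)$. For small $\delta$, this gives $\mathsf v(T)\leq C\delta^2$, which implies the first claim. The second one follows from Lemma \ref{grid}.\hfill$\Box$

\subsection{The proof of Proposition \ref{regular}}

\noindent Let $\delta=1/(n+1)$. For $0\leq\theta\leq\delta$, the points $s_i=\theta+i\delta$, $1\leq i\leq n$, form a $\delta$-grid $T_\theta$. By Lemma \ref{refine} and the density of smooth functions in $\mathrm H^1(L^n)$, there is $g_\theta\in C_c^\infty(\R^{mn})$ with
$$
\E|f-g_\theta(y_{T_\theta})|^2<C\delta^2,\qquad q_{T_\theta}(g_\theta)<C\delta .
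$$
For a fixed smooth function, both left hand sides are continuous in $\theta$. By compactness, we may take $\theta\mapsto g_\theta$ piecewise constant with finitely many values. Define
$$
F_\delta(\om):=\frac1\delta\int_0^\delta g_\theta(\om_{\theta+\delta},\ldots,\om_{\theta+n\delta})\,d\theta,\qquad\om\in\HH .
$$
The gradient of $F_\delta$ vanishes on $[0,\delta)$. At $s=\theta+i\delta$, it is $1/\delta$ times the gradient of $g_\theta$ in the $i$-th variable. It is bounded, and continuous in $\om$, so $F_\delta\in\CC$. Moreover,
$$
\E|f-F_\delta(y)|^2\leq C\delta^2,\qquad\E\|\nabla^LF_\delta(y)\|^2=\frac1{\delta^2}\int_0^\delta q_{T_\theta}(g_\theta)\,d\theta\leq C .
$$
Since $q_0$ is closed, it follows that $f=F(y)$ with $F\in\DD(q_0)$.

Finally, the identity $\E[F(y)D^*u]=\E\langle\nabla^LF(y),D_uy\rangle$ for elementary $u$ extends from $\CC$ to $\DD(q_0)$. Comparing with (\ref{weak}), we see that almost surely $G-\nabla^LF(y)$ is orthogonal to all $D_hy$. By (\ref{dense}), $P(y)G=\nabla^LF(y)$.\hfill$\Box$

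\end{document}
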